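\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[The Keller-Segel model with nonlinear cross diffusion]{Global weak
solutions to the Keller-Segel model with nonlinear cross diffusion for all
exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Keller-Segel model with cell diffusion $\Delta\rho^m$ and an additional
cross-diffusion term $\delta\Delta\rho^n$ in the signal equation is shown to
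possess global weak solutions for all $m>0$, $n>1$, $\delta>0$, in every
dimension $d$. Carrillo, Hittmeir, and J\"ungel proved this for $d\le3$,
$|m-n|\le1$, and $m+n+2n/d>3$. Our solutions satisfy the entropy inequality
and time-uniform bounds for all exponents in the parabolic-elliptic case, and
whenever $\max\{m,1\}+n+2n/d>3$ in the fully parabolic case. This includes all
exponents in two dimensions and, for $n>6/5$, every $m>0$ in three dimensions.
The main tool is an order-preserving Lipschitz truncation, which yields higher
integrability of the density from the cross diffusion. For the remaining
exponents, weak solutions of lower regularity are constructed by convex
integration. They are not unique, and no entropy inequality is claimed for them.
\end{abstract}

\maketitle

\section{Introduction}

In the chemotaxis model of Patlak \cite{Pat53} and Keller and Segel
\cite{KeSe70}, cells of density $\rho(x,t)$ diffuse and climb the gradient of a
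chemical of concentration $c(x,t)$, which they emit themselves. In two or more
space dimensions, this feedback can make the density blow up in finite time;
see the review \cite{HiPa09}. Several modifications of the model restore global
existence. One may weaken the chemotactic sensitivity at high densities
\cite{HoWi05}, strengthen the cell diffusion \cite{CaCa06,Kow05}, or add a death
term \cite{Win08}.

A different mechanism, due to Hittmeir and J\"ungel \cite{HiJu11}, is a small
cross-diffusion term in the equation for the chemical. We study its nonlinear
version, introduced by Carrillo, Hittmeir, and J\"ungel \cite{CHJ12}:
\begin{align}
  \pa_t\rho &= \diver(\na\rho^m-\rho\na c), \label{1.rho}\\
  \alpha\pa_t c &= \Delta c+\delta\Delta\rho^n+\rho-c
  \quad\mbox{in }\Omega,\ t>0, \label{1.c}
\end{align}
where $\Omega\subset\R^d$ is a bounded domain with outer normal $\nu$,
$\alpha\ge0$, $\delta>0$, and
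\begin{align}
  (\na\rho^m-\rho\na c)\cdot\nu=\na(c+\delta\rho^n)\cdot\nu=0
  &\quad\mbox{on }\pa\Omega,\ t>0, \label{1.bc}\\
  \rho(\cdot,0)=\rho_0,\quad \alpha c(\cdot,0)=\alpha c_0
  &\quad\mbox{in }\Omega. \label{1.ic}
\end{align}
With $p=(m+n-1)/2$, the entropy
$$
  E(\rho,c)=\int_\Omega\Big(\frac{\rho^n}{n-1}+\alpha\frac{c^2}{2\delta}\Big)dx
$$
found in \cite{CHJ12} satisfies, formally even with equality,
\begin{equation}\label{1.ei}
  E(\rho(t),c(t))+\int_0^t\!\!\int_\Omega\Big(\frac{mn}{p^2}|\na\rho^p|^2
  +\frac{|\na c|^2+c^2}{\delta}\Big)dx\,dt'
  \le E(\rho_0,c_0)+\frac1\delta\int_0^t\!\!\int_\Omega\rho c\,dx\,dt'.
\end{equation}

Global weak solutions were obtained in \cite{HiJu11} for $m=n=1$ and $d=2$.
For $m>0$ and $n>1$, they were obtained in \cite[Theorem 1]{CHJ12} under the
conditions
\begin{equation}\label{1.old}
  d\le3,\qquad m-1\le n\le m+1,\qquad m+n+\frac{2n}{d}>3.
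\end{equation}
Later work deals with finite-volume schemes \cite{BeJu14}, with weak solutions
and patterns for variants of the model \cite{AEEK20,Xia15}, with the limit
$\delta\to0$ \cite{JLW20}, and with partial regularity \cite{BRZ22}. As far as we
know, \eqref{1.old} has not been relaxed for \eqref{1.rho}--\eqref{1.ic}.
Our first result shows that none of these conditions is needed for existence.

\begin{theorem}[Global existence]\label{thm.ex}
Let $\Omega\subset\R^d$ $(d\ge1)$ be a bounded domain with
$\pa\Omega\in C^{1,1}$. Let $\alpha\ge0$, $\delta>0$, $m>0$, $n>1$,
$0\le\rho_0\in L^n(\Omega)$, and $\alpha c_0\in L^2(\Omega)$.

{\rm(i)} Problem \eqref{1.rho}--\eqref{1.ic} has a global weak solution with
$0\le\rho\in L^\infty(0,\infty;L^n(\Omega))$ and
$\alpha c\in L^\infty(0,\infty;L^2(\Omega))$.

{\rm(ii)} Suppose that
\begin{equation}\label{1.new}
  \alpha=0\qquad\mbox{or}\qquad \max\{m,1\}+n+\frac{2n}{d}>3.
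\end{equation}
Then the solution can be chosen such that \eqref{1.ei} holds for a.e.\ $t>0$ and
$$
  \sup_{t_0\ge0}\int_{t_0}^{t_0+1}\Big(\|\rho\|_{L^q(\Omega)}^q
  +\|\rho^p\|_{H^1(\Omega)}^2+\|c\|_{H^1(\Omega)}^2
  +\|\rho^m\|_{W^{1,s}(\Omega)}^s+\|\rho\na c\|_{L^s(\Omega)}^s\Big)dt<\infty
$$
for some $s>1$ and some $q>\max\{2,m,n\}$ with $q\ge 2p+2n/d$. If $\alpha=0$ or
$1-2n/d<m\le n+1$, the term $\|\rho^n\|^s_{W^{1,s}(\Omega)}$ may be added to the
integrand.
\end{theorem}

\begin{remark}\rm\label{rem.weak}
We call $(\rho,c)$ a global weak solution if $\rho\ge0$; if, for every $T>0$,
the functions $\rho^m$, $c$, and $U(t)=\int_0^t\rho^n dt'$ belong to
$L^1(0,T;W^{1,1}(\Omega))$ and $\rho\na c$ is integrable on
$\Omega_T=\Omega\times(0,T)$; and if
\begin{align}
  \int_0^\infty\!\!\int_\Omega\big(-\rho\,\pa_t\phi
  +(\na\rho^m-\rho\na c)\cdot\na\phi\big)dx\,dt
  &=\int_\Omega\rho_0\phi(0)dx, \label{1.w1}\\
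  \int_0^\infty\!\!\int_\Omega\big(-\alpha c\,\pa_t\phi+\na c\cdot\na\phi
  -\delta\na U\cdot\na\pa_t\phi+(c-\rho)\phi\big)dx\,dt
  &=\int_\Omega\alpha c_0\phi(0)dx \label{1.w2}
\end{align}
for all $\phi\in C_c^\infty(\overline\Omega\times[0,\infty))$. Such a pair solves
\eqref{1.rho}--\eqref{1.c} in the sense of distributions and conserves the mass
$M_0=\int_\Omega\rho_0dx$. When $\na\rho^n$ is integrable, the term
$-\na U\cdot\na\pa_t\phi$ can be replaced by the usual
$\na\rho^n\cdot\na\phi$. \qed
\end{remark}

Let us compare \eqref{1.new} with \eqref{1.old}. Conditions \eqref{1.old} imply
both \eqref{1.new} and $1-2n/d<m\le n+1$. Thus part (ii) contains the existence
result of \cite{CHJ12} and makes its bounds uniform in time. For $\alpha=0$, and
for $d\le2$, condition \eqref{1.new} always holds. For $d=3$, it holds for every
$m>0$ once $n>6/5$. By contrast, \eqref{1.old} forces $m>1/3$ if $d=2$ and
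$m>1/2$ if $d=3$. Linear cell diffusion is now admissible for all $n>2d/(d+2)$,
$n>1$, in every dimension.

The main difficulty is to bound $\rho$ in $L^q(\Omega_T)$ for some $q>2$, so that
the drift $\rho\na c$ can be controlled. For small $m$, the term
$|\na\rho^p|^2$ in \eqref{1.ei} is too weak for this. We use the cross diffusion
instead. By \eqref{1.c}, the potential $w=\alpha\Delta^{-1}c$ satisfies
$\pa_tw=\delta\rho^n$ up to lower-order terms, so that testing \eqref{1.rho} with
$w$ produces the integral of $\rho^{n+1}$. This resembles the pressure estimate
for compressible fluids \cite{Lio98}. However, $\na w$ is in general not
integrable enough to be paired with the flux, and $w$ has to be replaced by a
Lipschitz function. The classical Lipschitz truncation \cite{AcFu84} gives no
control of the time derivative on the set where $w$ is modified. We take instead
the \emph{best $L^1$ approximation} of $w(t)$ with a given Lipschitz constant.
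It alters $w(t)$ on a set that is at most twice as large, and it preserves order.
A lower bound for $\pa_tw$ is therefore inherited by the truncation, which is all
that is needed. For $m<1$, this gives $\rho\in L^q(\Omega_T)$ for every
$q<n+\min\{1,2n/d\}$, a range independent of $m$.

If \eqref{1.new} fails, then $\alpha>0$, $d\ge3$, and $m<2<n+1$. These exponents
are covered by our second result, which completes Theorem \ref{thm.ex}(i).
(For $\rho_0=0$, one simply takes $\rho=0$.)

\begin{theorem}[The remaining exponents]\label{thm.ci}
In the setting of Theorem \ref{thm.ex}, let $\alpha>0$, $d\ge3$, $m<n+1$, and
$\rho_0\ne0$. Then there are infinitely many global weak solutions such that
$(\rho,c)$ is bounded and continuous from $[0,\infty)$ to
$L^n(\Omega)\times L^2(\Omega)$ and $\rho^n\in L^1(0,T;W^{1,1}(\Omega))$ for all
$T>0$.
\end{theorem}

The proof uses convex integration in the spirit of De Lellis and Sz\'ekelyhidi
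\cite{DeSz09}, with the thin tubes of Daneri and Sz\'ekelyhidi \cite{DaSz17} and
Modena and Sz\'ekelyhidi \cite{MoSz18}. Since $c$ is determined by $\rho$,
density and velocity cannot be perturbed independently. We fill the tubes with
travelling density waves that generate, through the term $\delta\Delta\rho^n$,
an almost constant flux $\rho\na c$.

We stress that Theorem \ref{thm.ci} gives less than Theorem \ref{thm.ex}(ii).
It yields neither \eqref{1.ei} nor $\na c\in L^2(\Omega_T)$, and it says nothing
about the blow up of classical solutions. We leave open whether weak solutions
satisfying \eqref{1.ei} exist when \eqref{1.new} fails. For $d\le3$, this
concerns only the case $\alpha>0$, $d=3$, $1<n\le6/5$, $m\le3-5n/3$.

Section \ref{sec.aux} contains an interpolation inequality and the truncation
lemma. Theorem \ref{thm.ex}(ii) is proved in Section \ref{sec.ex} and
Theorem \ref{thm.ci} in Section \ref{sec.ci}.


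\section{Auxiliary results}\label{sec.aux}

We write $\|\cdot\|_k$ for the norm of $L^k(\Omega)$, $\overline v$ for the mean
of $v$ over $\Omega$, and $y_\pm=\max\{\pm y,0\}$. To treat all dimensions at
once, we put $D=d$ if $d\ge3$ and $D=\min\{3,n+1\}$ if $d\le2$, and
$$
  2^*=\frac{2D}{D-2},\qquad 2_*=\frac{2D}{D+2},\qquad r=\frac{2(D+2)}{D-2}.
$$
Then $H^1(\Omega)\hookrightarrow L^{2^*}(\Omega)$, and $2_*$ is conjugate to
$2^*$. If $d\le2$, we have $2_*<D/2<n$.

Let $\cN v$ be the solution with zero mean of $-\Delta u=v-\overline v$ in
$\Omega$, $\na u\cdot\nu=0$ on $\pa\Omega$. We use the standard estimates
\begin{equation}\label{2.ell}
  \|\cN v\|_{W^{2,k}(\Omega)}\le C\|v\|_k\quad(1<k<\infty),\qquad
  \|\na\cN v\|_1\le C\|v\|_1.
\end{equation}
For the first one, see \cite[Section 2.4]{Gri85}. The second one is dual to
Stampacchia's $L^\infty$ estimate \cite{Sta65} and holds on the torus as well.

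\begin{lemma}\label{lem.ineq}
Let $\gamma,\eta>0$, and let $u\ge0$ satisfy $\|u\|_1\le M_1$ and
$u^\gamma\in H^1(\Omega)$. Then
$$
  \|u^\gamma\|_2^2\le\eta\|\na u^\gamma\|_2^2+C,\qquad\mbox{and}\qquad
  \|u\|_{2_*}^2\le\eta\|\na u^\gamma\|_2^2+C\quad\mbox{if }\gamma>1-\frac2D,
$$
where $C$ depends only on $\eta$, $\gamma$, $M_1$, $D$, and $\Omega$.
\end{lemma}

\begin{proof}
The function $v=(u^\gamma-k^\gamma)_+$ vanishes outside a set of measure at most
$M_1/k$. Hence $\|v\|_2\le C(M_1/k)^{1/D}\|v\|_{H^1(\Omega)}$, and the first
inequality follows for large $k$. If $\gamma>1-2/D$, then $2^*\gamma>2$, and
interpolation between $L^1$ and $L^{2^*\gamma}$ gives
$\|u\|_{2_*}^2\le C\|u^\gamma\|_{2^*}^{2/(2^*\gamma-1)}$. The last exponent is
less than $2$. We conclude by the Sobolev and Young inequalities and the first
part.
\end{proof}

Let $\Lip_L$ be the set of functions $z:\overline\Omega\to\R$ with
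$|z(x)-z(y)|\le L|x-y|$. The classical truncation theorem states that for
$w\in W^{1,k}(\Omega)$, $1\le k<\infty$, and $L>0$, there is $v\in\Lip_L$ with
\begin{equation}\label{2.AF}
  |\{v\ne w\}|\le C\big(\|\na w\|_k/L\big)^k.
\end{equation}
See \cite{AcFu84} and \cite[Section 6.6.3]{EvGa92}, applied to an extension of
$w-\overline w$ to $\R^d$. We need an order-preserving version.

\begin{lemma}[Monotone Lipschitz truncation]\label{lem.trunc}
For each $L>0$, there is a map $T_L:L^1(\Omega)\to\Lip_L$ with the following
properties.
\begin{itemize}
\item[(a)] If $w_1\le w_2$, then $T_Lw_1\le T_Lw_2$. Moreover,
$T_L(w+k)=T_Lw+k$ for $k\in\R$, and $\|T_Lw\|_1\le2\|w\|_1$.
\item[(b)] $|\{T_Lw\ne w\}|\le2|\{v\ne w\}|$ for every $v\in\Lip_L$.
\item[(c)] If $w=w_1+w_2$ with $w_1\in W^{1,k}(\Omega)$, $1\le k<\infty$, and
$w_2\in W^{1,1}(\Omega)$, then
$$
  |\{T_Lw\ne w\}|\le C\big(\|\na w_1\|_k/L\big)^k+C\|\na w_2\|_1/L.
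$$
\end{itemize}
\end{lemma}

\begin{proof}
By the Arzel\`a-Ascoli theorem, the minimizers of $\|z-w\|_1$ over $z\in\Lip_L$
form a nonempty compact subset of $C(\overline\Omega)$. We compare them by the
usual lattice argument \cite{Top78}. Let $w_1\le w_2$, with minimizers $z_1$,
$z_2$. Since $y\mapsto|y-w_1(x)|-|y-w_2(x)|$ is nondecreasing,
$$
  |\min\{z_1,z_2\}-w_1|+|\max\{z_1,z_2\}-w_2|\le|z_1-w_1|+|z_2-w_2|.
$$
Therefore, $\min\{z_1,z_2\}$ is a minimizer for $w_1$. Taking $w_1=w_2=w$, we see
that a minimizer for $w$ with least integral lies below all other minimizers.
We call it $T_Lw$. The same observation gives the monotonicity. Commutation with
constants is clear, and the $L^1$ bound follows by comparison with $z=0$.

To prove (b), let $z=T_Lw$ and, for $\eta>0$, set
$z_\eta=\min\{\max\{v,z-\eta\},z+\eta\}\in\Lip_L$. Then $|z_\eta-z|\le\eta$ and
$|z_\eta-v|=|z-v|-\min\{|z-v|,\eta\}$. By minimality,
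$$
  0\le\|z_\eta-w\|_1-\|z-w\|_1
  \le\eta|\{v\ne w\}|-\int_{\{v=w\}}\min\{|z-w|,\eta\}dx.
$$
Dividing by $\eta$ and letting $\eta\to0$ gives
$|\{z\ne w\}\cap\{v=w\}|\le|\{v\ne w\}|$, which implies (b). Finally, (c) follows
from (b) and \eqref{2.AF}, applied to $w_1$ and $w_2$ with constant $L/2$.
\end{proof}


\section{Global existence of weak solutions with entropy inequality}\label{sec.ex}

Throughout this section, we assume \eqref{1.new}.

\subsection{Solution of an approximate problem}

We remove the degeneracy at $\rho=0$ and switch off the drift at high densities.
Let $0<\eps<1$ and $K=1/\eps$. For $y\in\R$, set
$$
  \hat y=\min\{\max\{y,\eps\},2K\},\qquad \chi(y)=(\min\{y,2K-y\})_+,
$$
and define $\Phi$, $h$, $f$ by
$$
  \Phi'(y)=m\hat y^{m-1},\qquad h''(y)=n\hat y^{n-2},\qquad f'=\chi h'',
$$
and $\Phi(0)=h(0)=h'(0)=f(0)=0$. On $[0,2K]$, these functions are nonnegative,
$\chi(y)\le y$, and
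\begin{equation}\label{3.coef}
\begin{gathered}
  |\Phi(y)-y^m|\le C\eps^m,\qquad
  \Big|h(y)-\frac{y^n}{n-1}\Big|\le C\eps^{n-1}y,\\
  \min\{y,K\}^n-C\eps^n\le f(y)\le y^n+C\eps^n.
\end{gathered}
\end{equation}
In particular, $1+y^n$, $1+h(y)$, and $1+f(y)$ are comparable on $[0,2K]$,
uniformly in $\eps$. The approximate problem reads
\begin{align}
  \langle\pa_t\rho,\phi\rangle
  +\int_\Omega\big(\na\Phi(\rho)-\chi(\rho)\na c\big)\cdot\na\phi\,dx&=0,
  \label{3.rho}\\
  \langle\pa_t(\alpha c),\psi\rangle
  +\int_\Omega\na\big(c+\delta f(\rho)\big)\cdot\na\psi\,dx
  &=\int_\Omega(\chi(\rho)-c)\psi\,dx \label{3.c}
\end{align}
for all $\phi,\psi\in H^1(\Omega)$ and a.e.\ $t>0$, with
$\rho(0)=\min\{\rho_0,K\}$ and $\alpha c(0)=\alpha c_0$.

\begin{proposition}\label{prop.approx}
Problem \eqref{3.rho}--\eqref{3.c} has a solution such that
$\rho,c\in L^2(0,T;H^1(\Omega))$ and
$\pa_t\rho,\pa_t(\alpha c)\in L^2(0,T;H^1(\Omega)')$ for all $T>0$. It satisfies
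$0\le\rho\le2K$ and $\|\rho(t)\|_1\le M_0$.
\end{proposition}

\begin{proof}
We use the implicit Euler scheme with step $\tau$ in the variable $y=h'(\rho)$.
The map $h'$ is bi-Lipschitz on $\R$, and its inverse has the form
$y\mapsto b(y)y$, where $b$ is continuous and lies between two positive
constants. Given $\rho_{k-1},\alpha c_{k-1},y^\circ\in L^2(\Omega)$, set
$\rho^\circ=b(y^\circ)y^\circ$ and consider the linear problem for
$(y,c)\in H^1(\Omega)^2$,
\begin{align*}
  &\int_\Omega\Big(\frac{b(y^\circ)y-\rho_{k-1}}{\tau}\phi
  +\Big(\frac{\Phi'(\rho^\circ)}{h''(\rho^\circ)}\na y
  -\chi(\rho^\circ)\na c\Big)\cdot\na\phi\Big)dx\\
  &\quad+\frac1\delta\int_\Omega\Big(\Big(\alpha\frac{c-c_{k-1}}{\tau}
  +c-\chi(\rho^\circ)\Big)\psi
  +\big(\na c+\delta\chi(\rho^\circ)\na y\big)\cdot\na\psi\Big)dx=0.
\end{align*}
The cross terms cancel for $(\phi,\psi)=(y,c)$. By the Lax-Milgram lemma, there is
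a unique solution, bounded in $H^1(\Omega)^2$ independently of $y^\circ$. The map
$y^\circ\mapsto y$ is continuous and compact on $L^2(\Omega)$, and Schauder's
theorem provides a fixed point. This defines $(\rho_k,c_k)$.

We test with $(h'(\rho_k),c_k)$ and use that $h$ is convex and $\chi$ is bounded.
This bounds the piecewise constant interpolants $\rho_\tau$, $c_\tau$ in
$L^2(0,T;H^1(\Omega))$, uniformly in $\tau$. By the equations, the difference
quotients of $\rho_\tau$ and $\alpha c_\tau$ are bounded in
$L^2(0,T;H^1(\Omega)')$. These bounds imply that $(\rho_\tau)$ is relatively
compact in $L^2(\Omega_T)$ \cite[Theorem 1]{DrJu12}. All coefficients are bounded
continuous functions of $\rho_\tau$, so a subsequence converges to a solution.

Since $\chi=0$ outside $(0,2K)$, the test functions $\rho_-$ and $(\rho-2K)_+$
in \eqref{3.rho} give $0\le\rho\le2K$. The test function $1$ gives the mass bound.
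\end{proof}

\subsection{Uniform estimates}

From now on, constants may depend on $\Omega$, $M_0$, $\alpha$, $\delta$, and the
exponents, but not on $\eps$ or $t_0$. We write $I=(t_0,t_0+1)$ with $t_0\ge0$
and $\Omega_I=\Omega\times I$. Set
$$
  E_\eps=\int_\Omega\Big(h(\rho)+\alpha\frac{c^2}{2\delta}\Big)dx,\qquad
  \cP=\int_\Omega\Big(mn\hat\rho^{2p-2}|\na\rho|^2
  +\frac{|\na c|^2+c^2}{\delta}\Big)dx.
$$
The first term of $\cP$ dominates $mnp^{-2}\|\na\hat\rho^p\|_2^2$. The test
functions $h'(\rho)$ and $c/\delta$ give
\begin{equation}\label{3.ent}
  \frac{dE_\eps}{dt}+\cP=\frac1\delta\int_\Omega\chi(\rho)c\,dx
  \le\frac12\cP+C\|\rho\|_{2_*}^2.
\end{equation}
Since $E_\eps\le C(1+\|\rho\|_n^n+\cP)$, there is $\kappa>0$ such that
\begin{equation}\label{3.ode}
  \frac{dE_\eps}{dt}+\kappa(E_\eps+\cP)
  \le C\big(1+\|\rho\|_n^n+\|\rho\|_{2_*}^2\big).
\end{equation}

\begin{lemma}\label{lem.flux}
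There is a function $G$ with $\|G\|_{L^2(\Omega_I)}^2\le C(1+\int_I\cP dt)$ such
that
$$
  |\na\Phi(\rho)|+\rho|\na c|\le C(1+\rho+\rho^{m/2})G,\qquad
  |\na f(\rho)|\le C\hat\rho^{(n+1-m)/2}G.
$$
\end{lemma}

\begin{proof}
Take $G=\hat\rho^{p-1}|\na\rho|+|\na c|+1_{\{\rho<1\}}|\na\Phi(\rho)|$. The
pointwise bounds hold because $m-p\le m/2$ and $n-p=(n+1-m)/2$. The first two
terms of $G$ are controlled by $\cP$. For the third one, we test \eqref{3.rho}
with $\Psi'(\rho)$, where $\Psi'(y)=\Phi(\min\{y,1\})$ and $\Psi(0)=0$:
$$
  \frac{d}{dt}\int_\Omega\Psi(\rho)dx
  +\frac12\int_{\{\rho<1\}}|\na\Phi(\rho)|^2dx\le\frac12\|\na c\|_2^2.
$$
It remains to integrate over $I$ and to note that $0\le\Psi(\rho)\le C\rho$.
\end{proof}

The next proposition is the key estimate. If $\alpha>0$ and $m<1$, condition
\eqref{1.new} and the choice of $D$ give $n>2_*$. Thus there exist exponents $q$
with
\begin{equation}\label{3.q}
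  \max\{2,n\}<q<n+\min\Big\{1,\frac{2n}{D}\Big\}
  =n+\min\Big\{1,\frac{2n}{d}\Big\}.
\end{equation}

\begin{proposition}\label{prop.key}
Let $\alpha>0$ and $m<1$, and let $q$ satisfy \eqref{3.q}. Then
$$
  \|\rho\|_{L^q(\Omega_I)}\le CA^{2/n},\qquad\mbox{where }
  A^2=1+E_\eps(t_0)+\int_I\|\rho\|_{2_*}^2dt.
$$
\end{proposition}

\begin{proof}
Set $X=A^{2/n}+\|\rho\|_{L^q(\Omega_I)}$, which is finite since $\rho$ is bounded.
By \eqref{3.ent},
\begin{equation}\label{3.A}
  \sup_I\big(\|\rho\|_n^n+\|f(\rho)\|_1+\|c\|_2^2\big)+\int_I\cP dt\le CA^2.
\end{equation}

{\em Step 1: The potential.} Using test functions of the form $\cN\psi$ in
\eqref{3.c}, we find that
$$
  w_1(t)=-\alpha\cN c(t)+\delta\int_{t_0}^t\overline{f(\rho)}\,dt'
$$
satisfies
$$
  \pa_tw_1=\delta f(\rho)+g,\qquad g=c-\overline c-\cN(\chi(\rho)-c).
$$
Let $1/k=1/r+1/D$. By \eqref{2.ell} and the Sobolev and H\"older inequalities,
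$\|\na w_1\|_r\le C\|c\|_k\le C\|c\|_2^{1-2/r}\|c\|_{2^*}^{2/r}$. Hence
\begin{equation}\label{3.w1}
  \sup_I\|\na w_1\|_2+\|\na w_1\|_{L^r(\Omega_I)}\le CA.
\end{equation}

Next, let $n_0=\min\{n,2\}$ and $j=2/(3-n_0)\in(1,2]$. Since $n_0>2_*>2-4/D$, we
have $W^{2,j}(\Omega)\hookrightarrow L^2(\Omega)$, and therefore
$$
  \|\cN\chi(\rho)\|_2\le C\|\rho\|_j
  \le C\|\rho\|_1^{1-n_0/2}\|\rho\|_{n_0}^{n_0/2}\le CA.
$$
Moreover, $\|\cN\chi(\rho)\|_{H^1(\Omega)}\le C\|\rho\|_{2_*}$. Together with
$\int_\Omega|g|^{2+4/D}dx\le\|g\|_2^{4/D}\|g\|_{2^*}^2$, this gives
\begin{equation}\label{3.g}
  \sup_I\|g\|_2+\|g\|_{L^2(I;H^1(\Omega))}+\|g\|_{L^{2+4/D}(\Omega_I)}\le CA.
\end{equation}

{\em Step 2: Truncation.} For $\Lambda\ge1$, set $L=A\Lambda$,
$M=A\Lambda^{2^*}$, and
$$
  w_2(t)=\int_{t_0}^t(g+M)_-dt',\qquad w=w_1+w_2,\qquad z(t)=T_Lw(t).
$$
Then
\begin{equation}\label{3.wt}
  \pa_tw=\delta f(\rho)+\max\{g,-M\}\ge-M.
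\end{equation}
By Lemma \ref{lem.trunc}(a), the function $z(x,t)+Mt$ is nondecreasing in $t$.
Being continuous in $x$, it is jointly measurable. From \eqref{3.g} and
$2^*(1+2/D)=r$, we obtain
$$
  \sup_I\|\na w_2\|_1\le\|\na g\|_{L^2(\Omega_I)}|\{g<-M\}|^{1/2}
  \le CA(A/M)^{1+2/D}=CA\Lambda^{-r}.
$$
Let $B=\{z\ne w\}\subset\Omega_I$, with time slices $B(t)$. Lemma
\ref{lem.trunc}(c), with $k=r$ and $k=2$, and \eqref{3.w1} show that
\begin{equation}\label{3.B}
  |B|\le C\Lambda^{-r},\qquad \sup_I|B(t)|\le C\Lambda^{-2}.
\end{equation}
Since $|\na z|\le L$, and $\na z=\na w$ a.e.\ outside $B$,
$$
  |\na z|\le|\na w_1|+\min\{|\na w_2|,L\}+L1_B.
$$
We use $\min\{|\na w_2|,L\}^k\le L^{k-1}|\na w_2|$ for $k=2$ and $k=r$, as well as
$\|z(t)\|_1\le2\|w(t)\|_1\le CA^2$. It follows that
\begin{equation}\label{3.z}
  \sup_I\|z\|_{H^1(\Omega)}\le CA^2,\qquad \|\na z\|_{L^r(\Omega_I)}\le CA.
\end{equation}
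Define $\sigma$ by $1/\sigma=1/2-1/q$. Then \eqref{3.z} and
$|\na z|\le A\Lambda$ imply
\begin{equation}\label{3.zs}
  \|\na z\|_{L^\sigma(\Omega_I)}\le CA\Lambda^\gamma,\qquad
  \gamma=(1-r/\sigma)_+.
\end{equation}

{\em Step 3: Testing the cell equation.} For $0<\tau<1$, the average
$z_\tau(t)=\tau^{-1}\int_t^{t+\tau}z\,dt'$ is Lipschitz continuous in $(x,t)$. We
use it as a test function in \eqref{3.rho} on $I_\tau=(t_0,t_0+1-\tau)$:
$$
  \int_{I_\tau}\!\int_\Omega\rho\,\pa_tz_\tau\,dx\,dt
  =\Big[\int_\Omega\rho z_\tau dx\Big]_{t_0}^{t_0+1-\tau}
  +\int_{I_\tau}\!\int_\Omega\big(\na\Phi(\rho)-\chi(\rho)\na c\big)
  \cdot\na z_\tau\,dx\,dt.
$$
Since $2_*<n$, the boundary terms are at most $CA^{2/n}A^2$, by \eqref{3.A} and
\eqref{3.z}. By Lemma \ref{lem.flux} with $m<1$, H\"older's inequality, and
\eqref{3.zs}, the last integral is at most $CXA\cdot A\Lambda^\gamma$. The
right-hand side is thus bounded by $CA^2X\Lambda^\gamma$.

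On the left-hand side, $\pa_tz_\tau=(z(t+\tau)-z(t))/\tau\ge-M$. For a.e.\ $x$,
the functions $z(x,\cdot)$ and $w(x,\cdot)$ are differentiable a.e., and their
derivatives agree a.e.\ on the set where the functions agree. So \eqref{3.wt}
gives
$$
  \liminf_{\tau\to0}\pa_tz_\tau
  \ge(\delta f(\rho)+g)1_{\Omega_I\setminus B}-M1_B\quad\mbox{a.e.\ in }\Omega_I.
$$
By Fatou's lemma,
$$
  \delta\int_{\Omega_I\setminus B}\rho f(\rho)dx\,dt
  \le CA^2X\Lambda^\gamma+\int_{\Omega_I}\rho|g|dx\,dt+M\int_B\rho\,dx\,dt.
$$
The second term on the right is at most
$C\int_I\|\rho\|_{2_*}\|g\|_{H^1(\Omega)}dt\le CA^2$. Since $2^*=1+r/2$, the
third one is at most
$$
  MX|B|^{1-1/q}\le CAX\Lambda^{2^*-r(1-1/q)}=CAX\Lambda^{1-r/\sigma}.
$$
Using $\rho^n\le C(1+f(\rho))$, we arrive at
\begin{equation}\label{3.good}
  \int_{\Omega_I\setminus B}\rho^{n+1}dx\,dt\le CY^{n+1}\Lambda^\gamma,\qquad
  Y=(A^2X)^{1/(n+1)}.
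\end{equation}

{\em Step 4: Choice of $\Lambda$.} For $H\ge Y$, we choose $\Lambda\ge1$ such
that $\Lambda^{r+\gamma}=(H/Y)^{n+1}$. Then \eqref{3.B} and \eqref{3.good} give
$$
  |\{\rho>H\}\cap\Omega_I|\le C\Lambda^{-r}+C(Y/H)^{n+1}\Lambda^\gamma
  \le C(Y/H)^{q_1},\qquad q_1=\frac{(n+1)r}{r+\gamma}.
$$
If $\gamma=0$, then $q_1=n+1>q$. If $\gamma>0$, then
$(r+\gamma)/r=D/(D+2)+1/q$, and $q_1>q$ is equivalent to $q<n+2n/D$, which holds
by \eqref{3.q}. Integrating the distribution function, we obtain
$\|\rho\|_{L^q(\Omega_I)}\le CY$. Thus $X\le A^{2/n}+C(A^2X)^{1/(n+1)}$, and
Young's inequality gives $X\le CA^{2/n}$.
\end{proof}

We can now close the entropy estimate. In the rest of this section, constants may
also depend on $E(\rho_0,c_0)$. Note that $E_\eps(0)\to E(\rho_0,c_0)$ as
$\eps\to0$, by \eqref{3.coef}.

\begin{lemma}\label{lem.est}
There are $s>1$ and $q>\max\{2,m,n\}$, with $q\ge2p+2n/d$, such that
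\begin{gather}
  \sup_{t\ge0}E_\eps(t)+\int_I\big(\cP+\|\hat\rho^p\|_{H^1(\Omega)}^2\big)dt\le C,
  \label{3.est1}\\
  \|\rho\|_{L^q(\Omega_I)}+\|\Phi(\rho)\|_{L^s(I;W^{1,s}(\Omega))}
  +\|\rho\na c\|_{L^s(\Omega_I)}\le C. \label{3.est2}
\end{gather}
If $\alpha=0$ or $1-2n/d<m\le n+1$, then also
$\|f(\rho)\|_{L^s(I;W^{1,s}(\Omega))}\le C$. In all cases,
$U_\eps(t)=\int_0^tf(\rho)dt'$ is bounded in $L^\infty(0,T;H^1(\Omega))$ for each
$T>0$.
\end{lemma}

\begin{proof}
We first prove \eqref{3.est1}, together with a bound for $\rho$ in
$L^{q_0}(\Omega_I)$ for some $q_0>\max\{2,n\}$. By Lemma \ref{lem.ineq},
$\|\hat\rho^p\|_{H^1(\Omega)}^2\le C(1+\cP)$. We also have the Gagliardo-Nirenberg
inequality
\begin{equation}\label{3.GN}
  \int_\Omega\hat\rho^{2p+2n/d}dx
  \le C\|\hat\rho^p\|_{H^1(\Omega)}^2\|\hat\rho\|_n^{2n/d}.
\end{equation}
For $d\ge3$, it follows from the H\"older and Sobolev inequalities. For $d\le2$,
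one applies the embedding $W^{1,1}(\Omega)\hookrightarrow L^{d/(d-1)}(\Omega)$ to
$\hat\rho^{p+n/2}$.

\emph{Case $\alpha=0$.} As in \cite[Section 4]{CHJ12}, the cross diffusion gives
an additional gradient estimate. The test function $f(\rho)$ in \eqref{3.c} yields
$$
  \delta\|\na f(\rho)\|_2^2
  \le\big(\|c\|_{H^1(\Omega)}+\|\rho\|_2\big)\|f(\rho)\|_{H^1(\Omega)}.
$$
By Lemma \ref{lem.ineq} with $u=f(\rho)^{1/n}\le\rho+C$ and $\gamma=n$, we have,
for any $\eta>0$,
$$
  \|\rho\|_n^n+\|\rho\|_2^2+\|f(\rho)\|_2^2\le C(1+\|f(\rho)\|_2^2)
  \le\eta\|\na f(\rho)\|_2^2+C(\eta).
$$
Hence $\|f(\rho)\|_{H^1(\Omega)}^2\le C(1+\cP)$, and the right-hand side of
\eqref{3.ode} is at most $\kappa\cP/2+C$. This proves \eqref{3.est1} and bounds
$f(\rho)$ in $L^2(I;H^1(\Omega))$. We take $q_0=2n$.

\emph{Case $\alpha>0$, $m\ge1$.} Here $2p\ge n$, and \eqref{1.new} reads
$p+n/d>1$. We claim that $p>1-2/D$. For $d\le2$, this follows from $p>1/2$ and
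$D\le3$. For $d\ge3$, it follows from $p>1-n/d$ if $n\le2$, and from $p>1$ if
$n>2$. By Lemma \ref{lem.ineq} with $u=\hat\rho$ and $\gamma=p$, the right-hand
side of \eqref{3.ode} is again at most $\kappa\cP/2+C$. This proves
\eqref{3.est1}, and \eqref{3.GN} allows us to take $q_0=2p+2n/d$.

\emph{Case $\alpha>0$, $m<1$.} Let $q_0$ satisfy \eqref{3.q}. Interpolation with
the mass bound gives
$$
  \int_I\|\rho\|_{2_*}^2dt\le C\|\rho\|_{L^{q_0}(\Omega_I)}^{2-4/D},\qquad
  \int_I\|\rho\|_n^ndt\le C\|\rho\|_{L^{q_0}(\Omega_I)}^{q_0(n-1)/(q_0-1)}.
$$
Both exponents are less than $n$. By Proposition \ref{prop.key}, both integrals
are at most $CA^{2\theta}$ for some $\theta<1$. The definition of $A$ then gives
$A^2\le1+E_\eps(t_0)+CA^{2\theta}$, so that $A^2\le C(1+E_\eps(t_0))$.
Integrating \eqref{3.ode}, we find that
$$
  E_\eps(t_0+1)\le e^{-\kappa}E_\eps(t_0)+C(1+E_\eps(t_0))^\theta.
$$
Thus $E_\eps$ is uniformly bounded at integer times and, by \eqref{3.ent}, at all
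times. Consequently, $A\le C$ for every $t_0$, which gives \eqref{3.est1} and the
$L^{q_0}$ bound.

In all three cases, we set $q=\max\{q_0,2p+2n/d\}$. Then $q>m$, since $2p>m$, and
\eqref{3.est2} follows from \eqref{3.GN} and Lemma \ref{lem.flux} for $s$ close
to $1$. The same lemma bounds $\na f(\rho)$ in $L^s(\Omega_I)$, after decreasing
$s$, if $0\le n+1-m<q$. For $\alpha>0$ and $1-2n/d<m\le n+1$, this is automatic
if $m\ge1$. If $m<1$, it holds when $q_0$ is close to the upper end of
\eqref{3.q}.

Finally, we integrate \eqref{3.c} over $(0,t)$ and take $\psi=U_\eps(t)$. This
gives $\|\na U_\eps(t)\|_2^2\le C(T)\|U_\eps(t)\|_{H^1(\Omega)}$. Since
$\|U_\eps(t)\|_1\le CT$, the Poincar\'e inequality proves the last claim.
\end{proof}

\subsection{The limit of vanishing approximation parameter}

We now write $(\rho_\eps,c_\eps)$ for the approximate solution.

\begin{lemma}
Up to a subsequence, $\rho_\eps\to\rho$ a.e.\ in $\Omega\times(0,\infty)$ as
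$\eps\to0$.
\end{lemma}

\begin{proof}
Fix $T>0$ and $\Omega'\Subset\Omega$, and let $\omega_\tau$ be a standard
mollifier in $x$. For $\eps<\eta<1$, the function
$\min\{\max\{\rho_\eps,\eta\},1/\eta\}$ is bounded in $L^2(0,T;H^1(\Omega))$ by a
constant $C(\eta)$, in view of \eqref{3.est1}. By the $L^2$ bound for
$\rho_\eps$, it differs from $\rho_\eps$ by at most $C\eta$ in $L^1(\Omega_T)$.
Hence, for small $\tau$,
$$
  \|\rho_\eps-\omega_\tau*\rho_\eps\|_{L^1(\Omega'\times(0,T))}
  \le C\eta+C(\eta)\tau.
$$
For fixed $\tau$, the family $(\omega_\tau*\rho_\eps)$ is bounded in
$W^{1,1}(\Omega'\times(0,T))$, by \eqref{3.rho} and \eqref{3.est2}. Therefore,
every sequence $\eps\to0$ has a subsequence along which $\rho_\eps$ converges
locally in $L^1$, and the claim follows.
\end{proof}

Since $q>\max\{2,m,n\}$, Vitali's theorem and \eqref{3.coef} give
\begin{align*}
  \rho_\eps\to\rho,\quad\chi(\rho_\eps)\to\rho&\quad\mbox{strongly in }L^2(\Omega_T),\\
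  \Phi(\rho_\eps)\to\rho^m,\quad f(\rho_\eps)\to\rho^n,\quad
  h(\rho_\eps)\to\frac{\rho^n}{n-1}&\quad\mbox{strongly in }L^1(\Omega_T).
\end{align*}
By Lemma \ref{lem.est}, we may further assume that
\begin{align*}
  c_\eps\rightharpoonup c,\quad\hat\rho_\eps^p\rightharpoonup\rho^p,\quad
  U_\eps\rightharpoonup U&\quad\mbox{weakly in }L^2(0,T;H^1(\Omega)),\\
  \Phi(\rho_\eps)\rightharpoonup\rho^m&\quad\mbox{weakly in }L^s(0,T;W^{1,s}(\Omega)).
\end{align*}
In particular, $\chi(\rho_\eps)\na c_\eps\rightharpoonup\rho\na c$ weakly in
$L^1(\Omega_T)$. Writing $f(\rho_\eps)=\pa_tU_\eps$, we pass to the limit in
\eqref{3.rho}--\eqref{3.c} and obtain \eqref{1.w1}--\eqref{1.w2}. The bounds
stated in Theorem \ref{thm.ex} follow from Lemma \ref{lem.est} by weak lower
semicontinuity.

To obtain \eqref{1.ei}, we integrate the identity in \eqref{3.ent} over $(0,t)$,
multiply by a nonnegative function in $C_c(0,\infty)$, and integrate in $t$. The
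right-hand side converges, and the left-hand side is lower semicontinuous under
the above convergences. This proves Theorem \ref{thm.ex}(ii). \qed


\section{The remaining exponents}\label{sec.ci}

In this section, we prove Theorem \ref{thm.ci}. Let $\alpha>0$, $d\ge3$, $m<n+1$,
and $\rho^*=M_0/|\Omega|>0$. We write $\Omega_\infty=\Omega\times(0,\infty)$ and
$\|F\|_*=\int_0^\infty e^{-t}\|F(t)\|_1dt$. The weak solution of
$\alpha\pa_tv-\Delta v+v=\diver F_1+F_0$ with $(\na v+F_1)\cdot\nu=0$ is continuous
in time with values in $L^2(\Omega)$ and satisfies the energy estimate
\begin{equation}\label{4.lin}
  \sup_{t\ge0}\|v(t)\|_2+\|\na v\|_{L^2(\Omega_\infty)}
  \le C\big(\|v(0)\|_2+\|F_0\|_{L^2(\Omega_\infty)}
  +\|F_1\|_{L^2(\Omega_\infty)}\big).
\end{equation}

\subsection{Solutions with a defect}

We call $\rho$ \emph{admissible} if
\begin{itemize}
\item $\rho$ is positive and of class $C^1$ on $\overline\Omega\times(0,\infty)$,
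and $\rho=\rho^*$ for large $t$;
\item $\rho\in C([0,\infty);L^n(\Omega))$, $\rho(0)=\rho_0$, and
$\|\rho(t)\|_1=M_0$ for all $t$;
\item $\rho\in L^{n+1}(\Omega_T)$ and $\na\rho^m,\na\rho^n\in L^2(\Omega_T)$ for
all $T>0$.
\end{itemize}
For such $\rho$, let $c=c[\rho]$ solve the linear equation \eqref{1.c} with its
initial and boundary conditions. By \eqref{4.lin}, applied to $c-\rho^*$, the
function $c$ is bounded in $L^2(\Omega)$ and $\na c\in L^2(\Omega_\infty)$. Set
$J[\rho]=\rho\na c-\na\rho^m$. A vector field $R$ with $\|R\|_*<\infty$ is a
\emph{defect} of $\rho$ if
$$
  \int_{\Omega_\infty}\big(\rho\,\pa_t\phi+(J[\rho]+R)\cdot\na\phi\big)dx\,dt
  +\int_\Omega\rho_0\phi(0)dx=0
$$
for all $\phi\in C_c^\infty(\overline\Omega\times[0,\infty))$. For admissible
$\rho$ and $\tilde\rho$, with $\tilde c=c[\tilde\rho]$, we put
\begin{align*}
  \dist(\tilde\rho,\rho)&=\sup_{t\ge0}\big(\|\tilde\rho-\rho\|_{n+1}
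  +\|\tilde c-c\|_2\big)\\
  &\quad+\|\na(\tilde c-c)\|_*+\|\na(\tilde\rho^m-\rho^m)\|_*
  +\|\na(\tilde\rho^n-\rho^n)\|_*.
\end{align*}

\begin{lemma}\label{lem.start}
There are infinitely many admissible functions that possess a defect.
\end{lemma}

\begin{proof}
Choose positive functions $u_k\in C^\infty(\overline\Omega)$ of mass $M_0$ with
$u_1=\rho^*$ and $\sum_k\|u_k-\rho_0\|_n<\infty$. Given a strictly decreasing
sequence $t_k\to0$, set $\rho=\rho^*$ for $t\ge t_1$ and
$\rho=(1-\vartheta_k(t))u_{k+1}+\vartheta_k(t)u_k$ on $[t_{k+1},t_k]$. Here
$\vartheta_k$ increases smoothly from $0$ to $1$ and is constant near the
endpoints. On this interval, $\rho^{n+1}+|\na\rho^m|^2+|\na\rho^n|^2\le C_k$,
where $C_k$ does not depend on the choice of the times. We choose them such that
$\sum_kC_kt_k<\infty$. Then $\rho$ is admissible and
$\pa_t\rho\in L^1(\Omega_\infty)$. By \eqref{2.ell},
$R=\na\cN\pa_t\rho-J[\rho]$ is a defect. Varying $u_2$ gives infinitely many
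functions.
\end{proof}

\subsection{Reduction of the defect}

We first construct the profile of the travelling waves.

\begin{lemma}\label{lem.wave}
For every $\eta'>0$, there are $V>0$ and smooth functions $P>0$, $\Gamma$, $Z$ on
$\R$ with a common period such that
\begin{equation}\label{4.wave}
  Z'=\Gamma+\delta P^n,\qquad Z'''=-\alpha V\Gamma',
\end{equation}
and the mean of $|P\Gamma'-1|$ over a period is at most $\eta'$.
\end{lemma}

\begin{proof}
Let $F''=-F^{-1/n}$, $F(0)=1$, $F'(0)=0$. The function $F$ is even and concave,
and $\frac12(F')^2+\frac{n}{n-1}F^{1-1/n}$ is constant. So $F$ reaches zero at two
points $\pm\xi_0$ with finite slope, and $F^{-1/n}=-F''$ is integrable between
them. We extend $F$ periodically. The extension is Lipschitz continuous, and its
second derivative equals $-F^{-1/n}$ plus Dirac masses at the zeros of $F$.

Let $F_\tau>0$ be the mollification of $F$ at scale $\tau$. Then $F_\tau\to F$
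uniformly, and $F_\tau\le C\tau$ within distance $\tau$ of the zeros. Thus the
Dirac masses contribute $O(\tau^{1/n})$ to the $L^1$ norm of
$F_\tau^{1/n}F_\tau''$, and $-F_\tau^{1/n}F_\tau''\to1$ in $L^1(-\xi_0,\xi_0)$. We
fix $\tau$ such that the mean error is at most $\eta'/2$.

For $V>0$, define $\beta$ by $\delta\beta^{n+1}=\alpha V$, and set
$$
  P=\beta F_\tau^{1/n},\qquad
  \Gamma'(\xi)=-\delta\beta^n\int_0^\infty e^{-\alpha Vy}F_\tau''(\xi-y)dy.
$$
Then $\Gamma''+\alpha V\Gamma'=-\delta(P^n)''$, and $\Gamma'$ has zero mean. We
choose the primitive $\Gamma$ such that $\Gamma+\delta P^n$ has zero mean, and we
let $Z$ be a primitive of the latter function. This gives \eqref{4.wave}.
Finally, $P\Gamma'\to-F_\tau^{1/n}F_\tau''$ uniformly as $V\to\infty$.
\end{proof}

\begin{proposition}\label{prop.step}
Let $\rho$ be admissible with defect $R$, let $e\in\R^d$ be a unit vector, and let
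$b=\zeta^{n+1}$, where $\zeta$ is the fourth power of a nonnegative function in
$C_c^\infty(\Omega_\infty)$. For every $\eta>0$, there is an admissible
$\tilde\rho$ with a defect $\tilde R$ such that
$$
  \|\tilde R-(R-be)\|_*\le\eta,\qquad\dist(\tilde\rho,\rho)\le\eta,\qquad
  \|\tilde\rho\na\tilde c-\rho\na c\|_*\le\|b\|_*+\eta.
$$
\end{proposition}

\begin{proof}
We choose coordinates $x=(x_1,x')$ such that $e$ is the first basis vector. The
construction has four parameters, which are fixed in this order: $\eta'>0$ small
(and with it $V$, $P$, $\Gamma$, $Z$), $\lambda\in(0,1)$ small, $H\ge1$ large, and
$\eps\in(0,\lambda/2)$ small. Constants $C_0$ are independent of all four
parameters. Constants $C$ may depend on $\eta'$, and constants $C'$ on $\eta'$,
$\lambda$, $H$. The symbol $o(1)$ refers to $\eps\to0$.

{\em Step 1: The perturbation.} Let $\omega$ be the fourth power of a nonnegative
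smooth function supported in the unit ball of $\R^{d-1}$, with
$\int\omega^{n+1}dx'=1$. Set
\begin{gather*}
  \omega_\eps(x')=\sum_{k\in\lambda\mathbb{Z}^{d-1}}
  \omega\Big(\frac{x'-k}{\eps}\Big),\qquad
  W=\Big(\frac\lambda\eps\Big)^{d-1}\omega_\eps^{n+1},\qquad
  \ell=H^{n+1}\Big(\frac\eps\lambda\Big)^{d-1},\\
  a=H\zeta\omega_\eps,\qquad\psi=a^n,\qquad\xi=\frac{x_1}{\ell}-\frac{Vt}{\ell^2}.
\end{gather*}
Then $a,\psi\in C_c^3(\Omega_\infty)$, the function $W$ is $\lambda$-periodic with
mean $1$, and $a^{n+1}/\ell=bW$. The time slices of the support $\Sigma$ of $a$
satisfy
\begin{equation}\label{4.supp}
  |\Sigma(t)|\le C_0(\eps/\lambda)^{d-1}=C_0\ell H^{-n-1}.
\end{equation}
Since $d\ge3$, we have $\ell\le C'\eps^2$, and we may assume that $\ell\le\eps$.
In what follows, the profiles and their derivatives are evaluated at $\xi$. Define
$$
  u=(\rho^n+\psi P^n)^{1/n},\qquad\theta=u-\rho,\qquad
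  \tilde\rho=u-\overline\theta.
$$
Only a compact time interval in $(0,\infty)$ is affected. On it, $\rho$ is bounded
in $C^1$ and bounded away from zero. The function $u$ is the $\ell^n$ norm of the
pair $(\rho,aP)$, and so it is $1$-Lipschitz in each of the two entries. Therefore,
\begin{equation}\label{4.u}
  0\le\theta\le CH1_\Sigma,\quad 0\le\overline\theta\le C\ell,\quad
  |u-aP|\le C,\quad|\na u|\le C+CH\ell^{-1}1_\Sigma
\end{equation}
on this time interval. Thus $\tilde\rho$ is admissible for small $\eps$, and
$\sup_t\|\tilde\rho-\rho\|_{n+1}=o(1)$.

For $k\in\{m,n\}$, we have
$|\na(\tilde\rho^k-u^k)|\le C'\overline\theta|\na u|\le C'(\ell+1_\Sigma)$ and
$|\na(u^k-\rho^k)|\le CH^{\max\{k,1\}}\ell^{-1}1_\Sigma$. By \eqref{4.supp},
\begin{equation}\label{4.grad}
  \|\na(\tilde\rho^k-u^k)\|_{L^2(\Omega_\infty)}=o(1),\qquad
  \|\na(\tilde\rho^k-\rho^k)\|_*\le CH^{-\mu}+o(1),
\end{equation}
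where $\mu=\min\{1,n+1-m\}>0$.

{\em Step 2: The signal.} We claim that $\tilde c-c$ is close to $\psi\Gamma$.
By \eqref{4.wave}, the terms of order $\ell^{-2}$ cancel in
\begin{align*}
  &(\alpha\pa_t-\Delta+1)(\psi\Gamma)-\delta\Delta(\psi P^n)
  =(\alpha\pa_t\psi+\psi)\Gamma-2\ell^{-1}Z''\pa_1\psi-Z'\Delta\psi\\
  &\qquad=-\pa_1\big[2Z'\pa_1\psi+\ell Z\Delta\psi\big]
  +\big[(\alpha\pa_t\psi+\psi)\Gamma+2Z'\pa_1^2\psi+\ell Z\pa_1\Delta\psi\big].
\end{align*}
Only derivatives of $\psi$ with respect to $x'$ produce factors $\eps^{-1}$, and
$\ell\le C'\eps^2$. Hence both brackets are bounded by $C'1_\Sigma$ and tend to
zero in $L^2(\Omega_\infty)$. Since $u^n-\rho^n=\psi P^n$, the remainder
$v=\tilde c-c-\psi\Gamma$ solves the linear problem considered in \eqref{4.lin}
with $v(0)=0$. Its data $F_1$, $F_0$ consist of the two brackets,
$\delta\na(\tilde\rho^n-u^n)$, and $\tilde\rho-\rho$. Consequently,
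$$
  \sup_{t\ge0}\|v(t)\|_2+\|\na v\|_{L^2(\Omega_\infty)}=o(1).
$$
By \eqref{4.supp}, $\sup_t\|\psi\Gamma\|_2=o(1)$ and
$\|\na(\psi\Gamma)\|_*\le C/H$. Altogether,
\begin{equation}\label{4.dist}
  \dist(\tilde\rho,\rho)\le CH^{-\mu}+o(1).
\end{equation}

{\em Step 3: The flux.} We decompose
\begin{align*}
  \tilde\rho\na\tilde c-\rho\na c-bWe
  &=(\tilde\rho-\rho)\na c+\tilde\rho\na v+\tilde\rho\,\Gamma\na\psi\\
  &\quad+\ell^{-1}(\tilde\rho-aP)\psi\Gamma'e+bW(P\Gamma'-1)e.
\end{align*}
In the norm $\|\cdot\|_*$, the first two terms are $o(1)$ by the Cauchy-Schwarz
inequality, and the third one is at most $C'\ell/\eps=o(1)$. The fourth one is at
most $C/H$, by \eqref{4.supp} and \eqref{4.u}. In the last one, we bound $b$ by its
maximum and integrate first in $x_1$, on which $W$ does not depend. For small
$\eps$, Lemma \ref{lem.wave} gives the bound $C_0\eta'$. Thus
\begin{equation}\label{4.flux}
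  \|\tilde\rho\na\tilde c-\rho\na c-bWe\|_*\le C_0\eta'+C/H+o(1).
\end{equation}

{\em Step 4: The new defect.} The operator $\pa_t+V\ell^{-1}\pa_1$ annihilates
$\xi$. Hence $g=\pa_t\theta+V\ell^{-1}\pa_1\theta$ satisfies
$|g|\le CH\ell^{-1}1_\Sigma$. The field $S_1=V\ell^{-1}\theta e+\na\cN g$ solves
$$
  \pa_t(\tilde\rho-\rho)+\diver S_1=0,\qquad S_1\cdot\nu=0,
$$
and $\|S_1\|_*\le CH^{-n}$, by \eqref{2.ell} and \eqref{4.supp}.

By the second estimate in \eqref{2.ell} on the torus and scaling, we can write
$W-1=\diver Y$, where $Y=Y(x')$ is $\lambda$-periodic, orthogonal to $e$, and the
mean of $|Y|$ is at most $C_0\lambda$. Set $S_2=Y\pa_1b-(Y\cdot\na b)e$. Then
$b(W-1)e-S_2$ is divergence-free and compactly supported. Moreover,
$\|S_2\|_*\le C_0\lambda$, and an integration by parts gives
$\|bW\|_*\le\|b\|_*+C_0\lambda$. It follows that
$$
  \tilde R=R-be+S_1-S_2-\big(J[\tilde\rho]-J[\rho]-bWe\big)
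$$
is a defect of $\tilde\rho$. By \eqref{4.grad}--\eqref{4.flux}, the three asserted
inequalities hold with $\eta$ replaced by $C_0(\eta'+\lambda)+CH^{-\mu}+o(1)$.
Choosing the parameters in the stated order finishes the proof.
\end{proof}

\subsection{The limit of vanishing defect}

Let $\rho$ be admissible with defect $R$, and let $\eta>0$. The positive and
negative parts of the components of $R$ can be approximated in $\|\cdot\|_*$ by
functions $b$ as in Proposition \ref{prop.step}. Applying the proposition $2d$
times, we obtain an admissible $\tilde\rho$ with a defect $\tilde R$ such that
$$
  \|\tilde R\|_*\le\eta,\qquad\dist(\tilde\rho,\rho)\le\eta,\qquad
  \|\tilde\rho\na\tilde c-\rho\na c\|_*\le d\|R\|_*+\eta.
$$

We start from any function $\rho^{(0)}$ given by Lemma \ref{lem.start} and
iterate, using $2^{-k}\eta$ in the $k$th step. The resulting sequence
$(\rho^{(k)})$ is a Cauchy sequence with respect to $\dist$, and the norms of its
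defects are summable. Hence the fluxes $\rho^{(k)}\na c[\rho^{(k)}]$ form a Cauchy
sequence in $\|\cdot\|_*$.

It follows that $(\rho^{(k)},c[\rho^{(k)}])$ converges in
$L^n(\Omega)\times L^2(\Omega)$, uniformly in time, to a bounded continuous pair
$(\rho,c)$ with $\rho\ge0$. Furthermore, $\rho^{(k)}\to\rho$ in
$L^{n+1}(\Omega_T)$. Since $m<n+1$, the functions $(\rho^{(k)})^m$,
$(\rho^{(k)})^n$, and $c[\rho^{(k)}]$ converge to $\rho^m$, $\rho^n$, and $c$ in
$L^1(0,T;W^{1,1}(\Omega))$. Passing to an a.e.\ convergent subsequence, we
identify the $L^1(\Omega_T)$ limit of the fluxes as $\rho\na c$. The defects tend
to zero, so $(\rho,c)$ satisfies \eqref{1.w1}--\eqref{1.w2}.

By construction, $\sup_t\|\rho-\rho^{(0)}\|_{n+1}\le\eta$, and $\eta$ is arbitrary.
Thus each of the infinitely many functions of Lemma \ref{lem.start} is a limit of
densities of weak solutions, and the set of these solutions cannot be finite.
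This proves Theorem \ref{thm.ci} and completes the proof of
Theorem \ref{thm.ex}. \qed


\begin{thebibliography}{99}

\bibitem{AcFu84} E.~Acerbi and N.~Fusco. Semicontinuity problems in the calculus
of variations. {\em Arch. Ration. Mech. Anal.} 86 (1984), 125--145.

\bibitem{AEEK20} G.~Arumugam, A.~H.~Erhardt, I.~Eswaramoorthy, and B.~Krishnan.
Existence of weak solutions to the Keller-Segel chemotaxis system with additional
cross-diffusion. {\em Nonlinear Anal. Real World Appl.} 54 (2020).

\bibitem{BeJu14} M.~Bessemoulin-Chatard and A.~J\"ungel. A finite volume scheme
for a Keller-Segel model with additional cross-diffusion.
{\em IMA J. Numer. Anal.} 34 (2014), 96--122.

\bibitem{BRZ22} M.~Braukhoff, C.~Raithel, and N.~Zamponi. Partial H\"older
regularity for solutions of a class of cross-diffusion systems with entropy
structure. {\em J. Math. Pures Appl.} 166 (2022), 30--69.

\bibitem{CaCa06} V.~Calvez and J.~A.~Carrillo. Volume effects in the Keller-Segel
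model: energy estimates preventing blow-up. {\em J. Math. Pures Appl.} 86 (2006),
155--175.

\bibitem{CHJ12} J.~A.~Carrillo, S.~Hittmeir, and A.~J\"ungel. Cross diffusion and
nonlinear diffusion preventing blow up in the Keller-Segel model.
{\em Math. Models Methods Appl. Sci.} 22 (2012), 1250041. arXiv:1110.3525.

\bibitem{DaSz17} S.~Daneri and L.~Sz\'ekelyhidi Jr. Non-uniqueness and h-principle
for H\"older-continuous weak solutions of the Euler equations.
{\em Arch. Ration. Mech. Anal.} 224 (2017), 471--514.

\bibitem{DeSz09} C.~De Lellis and L.~Sz\'ekelyhidi Jr. The Euler equations as a
differential inclusion. {\em Ann. of Math.} 170 (2009), 1417--1436.

\bibitem{DrJu12} M.~Dreher and A.~J\"ungel. Compact families of piecewise constant
functions in $L^p(0,T;B)$. {\em Nonlinear Anal.} 75 (2012), 3072--3077.

\bibitem{EvGa92} L.~C.~Evans and R.~F.~Gariepy. {\em Measure Theory and Fine
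Properties of Functions}. CRC Press, Boca Raton, 1992.

\bibitem{Gri85} P.~Grisvard. {\em Elliptic Problems in Nonsmooth Domains}.
Pitman, Boston, 1985.

\bibitem{HiPa09} T.~Hillen and K.~Painter. A user's guide to PDE models for
chemotaxis. {\em J. Math. Biol.} 58 (2009), 183--217.

\bibitem{HiJu11} S.~Hittmeir and A.~J\"ungel. Cross diffusion preventing blow-up
in the two-dimensional Keller-Segel model. {\em SIAM J. Math. Anal.} 43 (2011),
997--1022.

\bibitem{HoWi05} D.~Horstmann and M.~Winkler. Boundedness vs.\ blow-up in a
chemotaxis system. {\em J. Differential Equations} 215 (2005), 52--107.

\bibitem{JLW20} A.~J\"ungel, O.~Leingang, and S.~Wang. Vanishing cross-diffusion
limit in a Keller-Segel system with additional cross-diffusion.
{\em Nonlinear Anal.} 192 (2020), 111698.

\bibitem{KeSe70} E.~Keller and L.~Segel. Initiation of slime mold aggregation
viewed as an instability. {\em J. Theoret. Biol.} 26 (1970), 399--415.

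\bibitem{Kow05} R.~Kowalczyk. Preventing blow-up in a chemotaxis model.
{\em J. Math. Anal. Appl.} 305 (2005), 566--588.

\bibitem{Lio98} P.-L.~Lions. {\em Mathematical Topics in Fluid Mechanics, Vol.~2:
Compressible Models}. Oxford University Press, 1998.

\bibitem{MoSz18} S.~Modena and L.~Sz\'ekelyhidi Jr. Non-uniqueness for the
transport equation with Sobolev vector fields. {\em Ann. PDE} 4 (2018), no.~18.

\bibitem{Pat53} C.~Patlak. Random walk with persistence and external bias.
{\em Bull. Math. Biophys.} 15 (1953), 311--338.

\bibitem{Sta65} G.~Stampacchia. Le probl\`eme de Dirichlet pour les \'equations
elliptiques du second ordre \`a coefficients discontinus.
{\em Ann. Inst. Fourier} 15 (1965), 189--258.

\bibitem{Top78} D.~M.~Topkis. Minimizing a submodular function on a lattice.
{\em Oper. Res.} 26 (1978), 305--321.

\bibitem{Win08} M.~Winkler. Chemotaxis with logistic source: very weak global
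solutions and their boundedness properties. {\em J. Math. Anal. Appl.} 348 (2008),
708--729.

\bibitem{Xia15} T.~Xiang. On a class of Keller-Segel chemotaxis systems with
cross-diffusion. {\em J. Differential Equations} 259 (2015), 4273--4326.

\end{thebibliography}

\end{document}
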